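\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fkm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\numberwithin{equation}{section}

\begin{document}

\title[Indecomposable integrally closed modules]{Ideals of minors of indecomposable integrally closed modules: a short proof in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Hayasaka and Kodiyalam that describes the ideals of maximal minors of indecomposable integrally closed modules of rank three over a two-dimensional regular local ring. The proof works in every rank at least two.
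\end{abstract}

\maketitle

\section{Introduction}

Zariski's theory of integrally closed ideals in a two-dimensional regular local ring \cite{Zrs1938} was carried over to modules by Kodiyalam \cite{Kdy1995}, using the notion of integral closure due to Rees \cite{Res1987}. The new objects of the larger theory are the indecomposable integrally closed modules $M$ of rank $r\geq 2$, and a basic problem is to decide which ideals occur as their ideals of maximal minors $I(M)$. The examples in \cite{Kdy1995} have $I(M)$ simple. Hayasaka \cite{Hys2020,Hys2022} found many for which $I(M)$ is a non-simple monomial ideal. Hayasaka and Kodiyalam then solved the problem for $r=2$ in \cite{HysKdy2023a} and for $r=3$ in \cite{HysKdy2023b}, and left the higher ranks open.

The existence half of their rank three theorem rests on a classification of extremal modules. This uses Buchsbaum--Rim multiplicities, the length-multiplicity identity of \cite{KdyMhn2015} (since reproved in \cite{HysKdy2025}) and the Hoskin--Deligne formula. The non-existence half uses contracted ideals, Verma's theorem on joint reductions \cite{Vrm1990} and a long reduction of a $3\times 6$ matrix. The purpose of this note is to prove the theorem without any of these. Our tools are the valuative definition of integral closure, determinants, and the lemmas of Nakayama and Fitting. The rank plays no role in the argument, and we obtain the answer for all $r\geq 2$ in Theorem \ref{main}: an integrally closed $\fkm$-primary ideal occurs exactly when its order exceeds $r$, or its order equals $r$ and its space of leading forms is spanned by a power of an irreducible form. The rank three theorem, in its original formulation, is Corollary \ref{rank3}.

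Section \ref{prelimsec} recalls the module $M_r(I)$ of \cite{HysKdy2023b}. In Section \ref{exissec}, one Laplace expansion shows what a decomposition of this module forces on $I$. Section \ref{nonexissec} contains the main new observation: if an integrally closed module $M\subseteq\fkm F$ contains the columns of a square matrix $x-yT$, then $T$ is an endomorphism of $M$. Fitting's lemma, applied to $T$, then replaces the matrix reduction. The idea of splitting a pencil along coprime factors of its determinant goes back to Weierstrass, and the corresponding question for square matrices of power series is studied in \cite{KrnVnn2010}. The steps that we take from \cite{HysKdy2023b} are identified where they occur, and are proved in full.

\section{Preliminary results}\label{prelimsec}

We fix a two-dimensional regular local ring $(R,\fkm)$ whose residue field $k$ is infinite, and write $\lambda$ for length. Let $M$ be a finitely generated torsion-free $R$-module of rank $r$. Its double dual $F=M^{**}$ is free, and is the unique free module containing $M$ with finite colength \cite[Proposition 2.1]{Kdy1995}. We choose a basis of $F$ and identify endomorphisms of $F$ with $r\times r$ matrices. The ideal $I(M)$ is generated by the determinants of those matrices whose columns lie in $M$. If $M=P\oplus Q$, then $F=P^{**}\oplus Q^{**}$ and $I(M)=I(P)I(Q)$.

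The integral closure $\overline M$ consists of the $v\in F$ that lie in $MV$ for every discrete valuation ring $V$ between $R$ and its fraction field, and $M$ is integrally closed if $M=\overline M$. For ideals this is the usual notion \cite[Chapter 6]{HnkSwn2006}. The definition shows at once that the powers of $\fkm$ are integrally closed (use the order valuation), that $\overline J\,\overline K\subseteq\overline{JK}$ for ideals $J,K$, and that for $c\in R$,
\begin{equation}\label{cancel}
c\,\fkm^i\subseteq J\fkm^i\quad\Longrightarrow\quad c\in\overline J,
\end{equation}
because each $\fkm^iV$ is a non-zero principal ideal.

Let $S=\bigoplus_i\fkm^i/\fkm^{i+1}=k[X,Y]$, where $X,Y$ are the leading forms of generators $x,y$ of $\fkm$. The order $\ord(J)$ of a non-zero ideal $J$ is the largest $s$ with $J\subseteq\fkm^s$. We write $L(J)$ for the image of $J$ in $S_s=\fkm^s/\fkm^{s+1}$, and call it the space of leading forms of $J$. A bar over a matrix denotes reduction modulo $\fkm$.

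Fitting's lemma says that an endomorphism of an indecomposable module of finite length is invertible or nilpotent. We need it in the following form.

\begin{lemma}\label{fitting}
Let $M$ be indecomposable of rank $r\geq 2$. Then $M\subseteq\fkm F$. If $T$ is an endomorphism of $F$ with $TM\subseteq M$, then the characteristic polynomial of $\overline T$ is a power of an irreducible polynomial.
\end{lemma}

\begin{proof}
A vector of $M$ outside $\fkm F$ would generate a direct summand of $F$, and so of $M$. Hence $M\subseteq\fkm F$.

Suppose that $F/M=N_1\oplus N_2$ with both summands non-zero, and lift minimal generating sets of $N_1$ and $N_2$ to $F$. As $M\subseteq\fkm F$, the lifts form a basis. Thus $F=F_1\oplus F_2$ with $F_i$ mapping onto $N_i$, and $M=(M\cap F_1)\oplus(M\cap F_2)$. Both summands are non-zero because $F/M$ has finite length. This contradiction shows that $F/M$ is indecomposable.

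Let $p$ be an irreducible factor of the characteristic polynomial of $\overline T$, and lift it to a polynomial $q$ over $R$. Then $q(T)$ is not surjective on $F/\fkm F$, so it is not invertible on $F/M$. It is therefore nilpotent on $F/M$. So $p(\overline T)$ is nilpotent, and the characteristic polynomial has no other irreducible factor.
\end{proof}

Now let $I$ be an integrally closed $\fkm$-primary ideal with $\ord(I)\geq r\geq 2$. Let $F=R^r$ have basis $e_1,\dots,e_r$, and let $Z$ be the $r\times(r-1)$ matrix with columns $xe_{j+1}-ye_j$ for $1\leq j\leq r-1$. Define $\phi\colon F\to R$ by
\[
\phi(v)=\det[\,v\mid Z\,]=x^{r-1}v_1+x^{r-2}yv_2+\dots+y^{r-1}v_r .
\]
The map $\phi$ kills the columns of $Z$, its image is $\fkm^{r-1}$, and
\begin{equation}\label{exactorder}
\phi(v)\notin\fkm^r\quad\text{whenever } v\notin\fkm F .
\end{equation}
Put $M_r(I)=\phi^{-1}(I)$. This is the module that is defined by a matrix of generators in \cite[\S 2]{HysKdy2023b}. The next proposition, and the adjugate argument in its proof, come from there.

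\begin{proposition}\label{module}
The module $M=M_r(I)$ is integrally closed of rank $r$, with $M^{**}=F$, $M\subseteq\fkm F$ and $I(M)=I$.
\end{proposition}

\begin{proof}
Since $F/M\cong\fkm^{r-1}/I$ has finite length, $M^{**}=F$. By \eqref{exactorder}, $M\subseteq\fkm F$. If $v\in\overline M$, then $\phi(v)\in IV$ for every $V$, so $\phi(v)\in I$ and $v\in M$.

Each element of $I$ equals $\det[\,v\mid Z\,]$ for some $v\in M$, so $I\subseteq I(M)$. Conversely, let $B$ be a square matrix with columns in $M$, and regard $\phi$ as the row $(x^{r-1},\dots,y^{r-1})$. The entries of $\phi B$ lie in $I$ and those of $\adj(B)$ lie in $\fkm^{r-1}$. The identity $(\det B)\phi=\phi B\adj(B)$ gives $(\det B)\fkm^{r-1}\subseteq I\fkm^{r-1}$, and so $\det B\in I$ by \eqref{cancel}.
\end{proof}

\section{Existence results}\label{exissec}

Let $J,K$ be integrally closed $\fkm$-primary ideals of orders $s,t$, and let $r=s+t$. The criterion of Hayasaka and Kodiyalam involves two conditions on such a pair:
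\begin{enumerate}
\item[(a)] $\lambda(R/JK)=\lambda(R/J)+\lambda(R/K)+st$;
\item[(b)] $\fkm^{r-1}=\fkm^{t-1}J+\fkm^{s-1}K$.
\end{enumerate}
We first show that (a) is redundant. The map \eqref{compare} below appears in \cite[\S 4]{HysKdy2023b}, where its injectivity is deduced from Verma's theorem. Here it follows from \eqref{cancel}.

\begin{lemma}\label{redundant}
Suppose that \textup{(b)} holds. Then no irreducible form divides every element of $L(J)\cup L(K)$, and \textup{(a)} holds.
\end{lemma}

\begin{proof}
By (b), $S_{r-1}=S_{t-1}L(J)+S_{s-1}L(K)$. As $X^{r-1}$ and $Y^{r-1}$ are coprime, the first assertion follows.

A vector space over the infinite field $k$ is not a finite union of proper subspaces. So we may choose a non-zero $f\in L(J)$ that is divisible by none of the irreducible common factors of $L(K)$, and then a non-zero $g\in L(K)$ that is divisible by none of the irreducible factors of $f$. Then $gS_s\cap fS_t=kfg$, so $gS_s+fS_t$ has dimension $r+1$ and equals $S_r$. Lift $f,g$ to $a\in J$, $b\in K$. By Nakayama's lemma, $\fkm^r=b\fkm^s+a\fkm^t$, and so the map
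\begin{equation}\label{compare}
\fkm^s/J\oplus\fkm^t/K\longrightarrow\fkm^r/JK,\qquad (c,d)\longmapsto bc+ad,
\end{equation}
is surjective. If $c\in\fkm^s$, $d\in\fkm^t$ and $bc+ad\in JK$, then $bc\in J\fkm^t$, and hence
\[
c\,\fkm^r=bc\,\fkm^s+ac\,\fkm^t\subseteq J\fkm^r .
\]
Thus $c\in J$ by \eqref{cancel}, and $d\in K$ by symmetry. So \eqref{compare} is an isomorphism. Comparing lengths gives (a), since $\binom{r+1}{2}-\binom{s+1}{2}-\binom{t+1}{2}=st$.
\end{proof}

The next proposition is proved in \cite[\S 3]{HysKdy2023b} by way of extremal modules, with (b) read off from the minors of size $r-1$. Applied directly to $\phi$, an expansion of minors gives the orders of the factors as well.

\begin{proposition}\label{existence}
Let $I$ be an integrally closed $\fkm$-primary ideal with $\ord(I)\geq r\geq 2$. If $M_r(I)$ is decomposable, then $\ord(I)=r$ and $I=JK$ for integrally closed $\fkm$-primary ideals $J,K$ satisfying \textup{(a)} and \textup{(b)}.
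\end{proposition}

\begin{proof}
Write $M_r(I)=P\oplus Q$ with $P,Q$ of ranks $s,t\geq 1$, so that $F=G\oplus H$ with $G=P^{**}$ and $H=Q^{**}$. Put $J=\overline{I(P)}$ and $K=\overline{I(Q)}$. Then
\[
I=I(P)I(Q)\subseteq JK\subseteq\overline I=I,
\]
so $I=JK$. As $P\subseteq\fkm G$ and $Q\subseteq\fkm H$, we have $J\subseteq\fkm^s$ and $K\subseteq\fkm^t$. In particular, $J$ and $K$ are $\fkm$-primary.

Let $v\in G$. In a basis of $F$ made up of bases of $G$ and $H$, the element $\phi(v)$ is, up to a unit, a determinant
\[
\det\begin{bmatrix}v&Z_1\\0&Z_2\end{bmatrix},
\]
where the columns of $Z_1$ lie in $P$ and those of $Z_2$ lie in $Q$. Expand along the last $t$ rows. Each non-zero term is a $t\times t$ minor of $Z_2$, which lies in $K$, times a minor involving $s-1$ columns of $Z_1$, which lies in $\fkm^{s-1}$. By this and symmetry,
\[
\phi(G)\subseteq\fkm^{s-1}K\qquad\text{and}\qquad\phi(H)\subseteq\fkm^{t-1}J .
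\]
By \eqref{exactorder}, neither $\phi(G)$ nor $\phi(H)$ is contained in $\fkm^r$. Hence $\ord(K)=t$, $\ord(J)=s$ and $\ord(I)=r$. Since $\phi(G)+\phi(H)=\fkm^{r-1}$, condition (b) holds, and (a) follows by Lemma \ref{redundant}.
\end{proof}

\section{Non-existence results}\label{nonexissec}

The following lemma is the source of the endomorphisms to which we apply Lemma \ref{fitting}. We write $x$ also for the scalar matrix with entry $x$.

\begin{lemma}\label{key}
Let $M\subseteq\fkm F$ be integrally closed and let $\fkm=(x,y)$. If $T$ is an endomorphism of $F$ with $(x-yT)F\subseteq M$, then $TM\subseteq M$.
\end{lemma}

\begin{proof}
Put $A=x-yT$ and let $w\in M$. It suffices to show that $Tw\in MV$ for each discrete valuation ring $V$ between $R$ and its fraction field.

If $x/y\in V$, then $\fkm V=yV$, so $w=yv$ with $v\in FV$. Hence
\[
Tw=(x/y)w-Av\in MV .
\]
Otherwise $y/x$ lies in the maximal ideal of $V$. Then $A=x\bigl(1-(y/x)T\bigr)$, and the second factor is invertible over $V$. Hence
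\[
Tw\in\fkm FV=xFV=A(FV)\subseteq MV .\qedhere
\]
\end{proof}

In the next proof, the normalisation of $A$ and the splitting off of a summand of rank one follow \cite[\S 4]{HysKdy2023b}, where they settle the case $\dim_kL(I(M))\geq 2$.

\begin{proposition}\label{nonexistence}
Let $M$ be an indecomposable integrally closed module of rank $r\geq 2$ with $\ord(I(M))=r$. Then $L(I(M))$ is spanned by a power of an irreducible form.
\end{proposition}

\begin{proof}
By Lemma \ref{fitting}, $M\subseteq\fkm F$. Choose a square matrix $A$ with columns in $M$ whose determinant has order $r$. As $k$ is infinite, we may choose the generators $x,y$ of $\fkm$ so that $Y$ does not divide the leading form of $\det A$. Write $A=xA_1+yA_2$. The leading form is $\det(X\overline{A_1}+Y\overline{A_2})$, and its coefficient of $X^r$ is $\det\overline{A_1}$. So $A_1$ is invertible. Replacing $A$ by $AA_1^{-1}$, we may assume that $A=x-yT$.

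By Lemma \ref{key}, $TM\subseteq M$. The leading form of $\det A$ is now $\det(X-Y\overline T)$, the homogenised characteristic polynomial of $\overline T$. By Lemma \ref{fitting}, it is a power of an irreducible form. It remains to show that it spans $L(I(M))$.

We claim that $M\subseteq AF+\fkm^2F$. Given $w=xw_1+yw_2\in M$, we have $w-Aw_1=yv$ with $v=w_2+Tw_1$, so $yv\in M$. Suppose that $v\notin\fkm F$, and let $E$ be a projection of $F$ onto its direct summand $Rv$. Then
\[
\bigl(x-y(T+E)\bigr)F\subseteq AF+Ryv\subseteq M .
\]
By Lemma \ref{key}, $T+E$ preserves $M$, and hence so does $E$. Then $M=EM\oplus(1-E)M$ with summands of ranks $1$ and $r-1$, a contradiction. Thus $v\in\fkm F$, which proves the claim.

Consequently, any square matrix $B$ with columns in $M$ is congruent modulo $\fkm^2$ to $AC$ for some matrix $C$. All entries of $B$ and $AC$ lie in $\fkm$, so $\det B\equiv\det A\det C$ modulo $\fkm^{r+1}$, as required.
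\end{proof}

We can now prove the characterisation.

\begin{theorem}\label{main}
Let $r\geq 2$, and let $I$ be an integrally closed $\fkm$-primary ideal of order $n$. The following are equivalent.
\begin{enumerate}
\item $I=I(M)$ for some indecomposable integrally closed module $M$ of rank $r$.
\item Either $n>r$, or $n=r$ and $L(I)$ is spanned by a power of an irreducible form.
\item Either $n>r$, or $n=r$ and $I$ is not a product $JK$ of integrally closed $\fkm$-primary ideals satisfying both \textup{(a)} and \textup{(b)}.
\end{enumerate}
When these conditions hold, one may take $M=M_r(I)$.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): By Lemma \ref{fitting}, $M\subseteq\fkm F$, so $n\geq r$. If $n=r$, apply Proposition \ref{nonexistence}.

(2) $\Rightarrow$ (3): Suppose that $n=r$, that $L(I)=kp^e$ with $p$ irreducible, and that $I=JK$ with $J,K$ integrally closed and $\fkm$-primary. Any non-zero $f\in L(J)$ and $g\in L(K)$ have positive degree and satisfy $fg\in kp^e$, so $p$ divides both. By Lemma \ref{redundant}, (b) fails.

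(3) $\Rightarrow$ (1): The module $M_r(I)$ is integrally closed of rank $r$ with ideal of minors $I$ by Proposition \ref{module}, and is indecomposable by Proposition \ref{existence}.
\end{proof}

For $r=2$, condition (b) reads $J+K=\fkm$, which is the obstruction found in \cite{HysKdy2023a}. For $r=3$, we may take $(s,t)=(1,2)$ by symmetry, and the equivalence of (1) and (3) is the main theorem of \cite{HysKdy2023b}.

\begin{corollary}[Hayasaka--Kodiyalam]\label{rank3}
An integrally closed $\fkm$-primary ideal $I$ of order $n$ equals $I(M)$ for some indecomposable integrally closed module $M$ of rank $3$ if and only if either $n>3$, or $n=3$ and there is no factorisation $I=JK$ into integrally closed $\fkm$-primary ideals with $\ord(J)=1$, $\ord(K)=2$,
\[
\lambda(R/JK)=\lambda(R/J)+\lambda(R/K)+2\quad\text{and}\quad\fkm^2=\fkm J+K .
\]
\end{corollary}

Condition (2) of Theorem \ref{main} can be checked without factorising $I$, as in the two examples below.

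\begin{example}
Let $I=(x,y^2)^s(x^2,y)^t$ with $r=s+t\geq 2$. This ideal is integrally closed by Zariski's product theorem, and $L(I)=kX^sY^t$. So $I$ is the ideal of minors of an indecomposable integrally closed module of rank $r$ exactly when $s=0$ or $t=0$. In particular, for $s=t=2$, every integrally closed module of rank $4$ with ideal of minors $I$ is decomposable.
\end{example}

\begin{example}
Let $a$ have order $r\geq 2$ and leading form $f$, and let $I=(a)+\fkm^{r+1}$. Suppose that $c\in\overline I\subseteq\fkm^r$ has image $h\in S_r$. An equation of integral dependence for $c$ shows that $h/f\in k(X,Y)$ is algebraic over $k$, so $h\in kf$ and $c\in I$. Thus $I$ is integrally closed, with $L(I)=kf$. The answer can therefore depend on the residue field. The ideal $(x^3-2y^3)+\fkm^4$ comes from an indecomposable integrally closed module of rank $3$ over $\mathbb Q[[x,y]]$, but not over $\mathbb R[[x,y]]$.
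\end{example}

\end{document}
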